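\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[british]{babel}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Lb}{\bar{\mathcal{L}}}
\newcommand{\Ls}{L_{\mathrm{s}}}
\newcommand{\Lt}{L_{\mathrm{t}}}
\newcommand{\eU}{\varepsilon_U}
\newcommand{\eref}{\eta^{\mathrm{ref}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\one}{\mathbf{1}}

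\title{\Large\bfseries Limit theorems without regeneration for random walks\\
  in the time reversal of a locally regulated population}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Birkner, \v{C}ern\'y and Depperschmidt stated a law of large numbers and
an annealed central limit theorem for random walks that move backwards in
time through a Markov process comparable to oriented percolation. We
replace their regeneration construction by a telescoping identity for a
transfer operator. Under only part of their assumptions, we show that the
sample space splits into finitely many classes, on each of which the walk
has a deterministic speed and a Brownian scaling limit.

Their full set of assumptions still allows several classes with different
variances, so their theorem needs a correction. Its conclusion holds, with
a positive definite covariance matrix, if the model is symmetric and
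irreducibility is required of the walk rather than of the environment.
This covers ancestral lineages of logistic branching random walks.

\medskip\noindent{\footnotesize
\textbf{Keywords:} Random walk; dynamic random environment; oriented
percolation; transfer operator; central limit theorem.\\
\textbf{AMS MSC 2010:} 60K37; 60K35; 60F17; 37A30.}
\end{abstract}

\section{Introduction}

Consider a population with $\eta_n(x)$ individuals at site $x\in\Z^d$ in
generation $n$, which evolves by a local random rule and is in
equilibrium. The positions $X_0,X_1,\dots$ of an individual alive at time
$0$ and of its successive ancestors form a random walk in the dynamic
random environment $\eta_0,\eta_{-1},\dots$. Two features make this walk
hard to study. The environment is read backwards in time, and in this
direction it has no explicit local description. It also fails to mix
uniformly, since the empty configuration is usually absorbing.

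Birkner, \v{C}ern\'y and Depperschmidt \cite{BCD} treat such walks under
abstract block conditions. Their main result, \cite[Theorem~3.1]{BCD},
asserts a strong law of large numbers (LLN) with speed zero and an
annealed functional central limit theorem (CLT) with non-trivial
covariance. Their regeneration argument combines a speed bound, stopping
times that erase negative information, couplings in conical shells and a
sequence of nested cones. It is developed for the contact process and then
adapted, in outline, to the general setting. It builds on \cite{BCDG} and
is used further in \cite{BDS,Osw}.

We give a short proof without regeneration. We must first say that
\emph{\cite[Theorem~3.1]{BCD} is false as printed}. Its assumptions allow
a walk that never moves, and an asymmetric environment that produces a
drift. More seriously, they do not make the Markov chain of regeneration
states irreducible, and the limit law need not be normal.
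Section~\ref{sec:counter} has an example of each kind.

Our main result, Theorem~\ref{thm:main}, therefore identifies the limit in
every case that these assumptions allow, and it adds no hypothesis to
them. There are finitely many classes, and the LLN and the functional CLT
hold on each. Theorem~\ref{thm:one} then gives the conclusion stated in
\cite{BCD}, for symmetric models in which the walk is irreducible on good
blocks.

The idea is as follows. Cut the driving noise into independent time
layers, and let $\LL$ be the operator that describes how a density on the
noise, seen from the walker, changes when the walker crosses one layer. If
$f$ depends on the first $n$ layers only, then these are integrated out in
$\LL^nf$. What remains is a bounded function of $\eta_0$ in a finite
window, so $f\mapsto\LL^nf$ is compact on such $f$. A general $f$ is a sum
of martingale increments, and we run the $n$-th increment for exactly $n$
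layers. This expresses the resolvent of $\LL$ through compact operators,
see \eqref{eq:renewal}. We never condition on the path of the walk, so
nothing has to be erased. The only information needed about the walk's
position after $n$ layers is that it has $O(n^d)$ possible values.

The tools are classical. Identity \eqref{eq:renewal} is a signed relative
of Sarig's operator renewal equation \cite{Sar}, with martingale
increments in place of first returns. Finiteness of the number of classes
is familiar from expanding maps \cite{LY}. The martingale approximation is
Gordin's \cite{Gor}, and the change of initial law follows Eagleson
\cite{Eag}. The percolation estimates of Section~\ref{sec:env} are
versions of \cite[Lemmas~2.11, 3.5 and~3.12]{BCD}, and we prove them from
scratch by a standard contour argument, cf.\ \cite{Dur}.

The environment seen from the walker has been studied for uniformly mixing
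environments in \cite{DKL}, which is the closest to our method, and in
\cite{RV}. Mixing conditional on observations along a path is assumed in
\cite{BV16,BV23}, and \cite{ABBT} gives a regeneration criterion for
uniformly elliptic walks. None of these hypotheses is needed here.

Section~\ref{sec:model} states the assumptions and results, and
Section~\ref{sec:proofs} contains the proofs. Section~\ref{sec:examples}
treats logistic branching random walks and the counterexamples.
Section~\ref{sec:disc} comments on other environments.

\section{Definition of the model and results}\label{sec:model}

We write $\norm{\cdot}$ for the sup-norm, $B_R(x)$ for its closed balls in
$\Z^d$, $B_R=B_R(0)$, and $\theta^x\zeta=\zeta(x+\cdot)$ for spatial
shifts.

\subsection{Assumptions for the environment}

\begin{assumption}[Local dynamics]\label{ass:local}
There are an i.i.d.\ field $U=(U(x,n))_{x\in\Z^d,n\in\Z}$ with values in a
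Polish space, a range $R_\eta\in\N$ and a measurable $\Z_+$-valued
function $\varphi$ such that
\begin{equation}\label{eq:dyn}
  \eta_{n+1}(x)=\varphi\bigl(\theta^x\eta_n|_{B_{R_\eta}},\,
  \theta^xU(\cdot,n+1)|_{B_{R_\eta}}\bigr).
\end{equation}
\end{assumption}

Fix scales $\Ls,\Lt\in\N$. \emph{Depth} $k$ means time $-k\Lt$ of the
environment. \emph{Layer} $k\ge1$ is the time interval
$(-k\Lt,-(k-1)\Lt]$, with bottom at depth $k$ and top at depth $k-1$. The
\emph{block} $(x,k)$ is the product of $B_{4\Ls}(\Ls x)$ with layer $k$.

Fix also a set $G_\eta\subset\Z_+^{B_{2\Ls}}$ and a measurable set $G_U$
of noise configurations in a block. A configuration $\zeta$ is \emph{good
at $x$} if $\theta^{\Ls x}\zeta|_{B_{2\Ls}}\in G_\eta$. A block is
\emph{open} if its noise, shifted to the origin, lies in $G_U$, and
\emph{closed} otherwise.

\begin{assumption}[Contraction on open blocks]\label{ass:block}\leavevmode
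\begin{enumerate}[(i)]
\item A block is closed with probability at most $\eU$, where $\eU>0$.
\item Suppose that $(x,k)$ is open and that two solutions of
  \eqref{eq:dyn} with the same noise are good at $x$ at depth $k$. Then at
  depth $k-1$ they agree on $B_{3\Ls}(\Ls x)$ and are good at every
  $x'\in B_1(x)$.
\item Some configuration $\eref$ is good at every $x\in\Z^d$.
\end{enumerate}
\end{assumption}

These are Assumption~3.2 and part of Assumption~3.3 of \cite{BCD}. Let
$\eta^{(m)}$ be the solution started from $\eref$ at depth $m$. As in
\cite[Lemma~3.5]{BCD}, the equilibrium process is
$\eta=\lim_m\eta^{(m)}$. Lemma~\ref{lem:forget} below shows that the limit
exists.

\subsection{The random walk and its classes}

Let $\widehat U_0,\widehat U_1,\dots$ be independent uniform variables on
$[0,1]$, independent of $U$. For a range $R_X\in\N$ and a measurable
$B_{R_X}$-valued function $\varphi_X$, put
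\begin{equation}\label{eq:walk}
  X_{j+1}=X_j+\varphi_X\bigl(\theta^{X_j}\eta_{-j}|_{B_{R_X}},\,
  \theta^{X_j}\eta_{-j-1}|_{B_{R_X}},\,\widehat U_j\bigr),\qquad j\ge0.
\end{equation}
Using one uniform variable for each space-time point, as in \cite{BCD},
gives the same law of $(\eta,X)$.

Let $\Lambda=\Z^d\cap(-\Ls/2,\Ls/2]^d$. Every $z\in\Z^d$ can be written
uniquely as $z=\bar z+\Ls\tilde z$ with $\bar z\in\Lambda$ and
$\tilde z\in\Z^d$, and we call $\tilde z$ the \emph{cell} of $z$. It is
convenient to take $X_0$ uniform on $\Lambda$ and independent of
everything else. The walk of \cite{BCD} is recovered under
$\Pr_0=\Pr(\,\cdot\mid X_0=0)$.

Let $\xi_k$ consist of the noise $U$ in layer $k$ and the variables
$\widehat U_j$ with $(k-1)\Lt\le j<k\Lt$. The $\xi_k$ are i.i.d., and we
work on the product space $\Omega$ of sequences
$\omega=(X_0,\xi_1,\xi_2,\dots)$. Spatial shifts act on the $U$-part of
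$\xi_k$. The data seen from site $z$ at depth $k$ are
\[
  \omega_{z,k}=(\bar z,\theta^{\Ls\tilde z}\xi_{k+1},
  \theta^{\Ls\tilde z}\xi_{k+2},\dots),
\]
and the map $T\omega=\omega_{X_{\Lt},1}$ follows the walker through one
layer. An event $A$ is \emph{invariant} if $T^{-1}A=A$. A \emph{class} is
an invariant event of positive probability that cannot be split into two
such events.

\begin{theorem}[LLN and annealed CLT on each class]\label{thm:main}
Let Assumptions~\ref{ass:local} and~\ref{ass:block} hold, with $\eU$ below
a positive threshold that depends only on $d$ and on an upper bound for
$R_\eta\Lt/\Ls$. Then $\Omega$ is a disjoint union of finitely many
classes $\Omega_1,\dots,\Omega_r$, and there are vectors $v_i$ and
covariance matrices $\Sigma_i$ with the following properties.
\begin{enumerate}[(i)]
\item $X_n/n\to v_i$ almost surely on $\Omega_i$.
\item Under every probability measure $\mathbb Q\ll\Pr$ with
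  $\mathbb Q(\Omega_i)=1$, the linearly interpolated process
  $Z^{(n)}_t=n^{-1/2}(X_{nt}-ntv_i)$, $0\le t\le1$, converges in law to a
  centred Brownian motion with covariance matrix $\Sigma_i$.
\end{enumerate}
\end{theorem}

Under $\Pr_0$ the limit is thus a mixture with weights $\Pr_0(\Omega_i)$.
One may also condition on further events, such as $\{\eta_0(0)>0\}$. The
next two assumptions exclude a drift, a degenerate limit and a proper
mixture.

\begin{assumption}[Symmetry]\label{ass:sym}
The law of $\eta$ is invariant under the reflection $x\mapsto-x$.
Reflecting both windows in \eqref{eq:walk} reflects the law of the jump.
\end{assumption}

Call $(z',k')$ \emph{reachable} from $(z,k)$ if, given $U$, the walk
started with $X_{k\Lt}=z$ has $X_{k'\Lt}=z'$ with positive probability.

\begin{assumption}[Irreducibility of the walk on good blocks]\label{ass:irr}
There is an integer $\ell\in[1,\Ls]$ for which the following holds almost
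surely. If the block $(\tilde z,k)$ is open and $\eta$ is good at
$\tilde z$ at depth $k$, then $(z',k)$ is reachable from $(z,k-1)$ for
every $z'\in B_\ell(z)$.
\end{assumption}

\begin{theorem}[Speed zero and a non-degenerate limit]\label{thm:one}
In the setting of Theorem~\ref{thm:main} the following hold.
\begin{enumerate}[(i)]
\item If $r=1$ and Assumption~\ref{ass:sym} holds, then $v_1=0$.
\item If Assumption~\ref{ass:irr} holds and $\eU$ is also small in terms
  of $d$ and an upper bound for $R_X\Lt/\ell$, then $r=1$ and $\Sigma_1$
  is positive definite.
\end{enumerate}
Under both assumptions, $X$ thus satisfies the strong LLN with speed $0$
and the annealed functional CLT with a positive definite covariance
matrix.
\end{theorem}

\begin{remark}[Comparison of the assumptions]\label{rem:compare}
The remaining assumptions of \cite{BCD} are these.
\begin{enumerate}[(a)]
\item $G_\eta$ is finite, and solutions that agree on $B_{2\Ls}(\Ls x)$ at
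  the bottom of a layer agree on $B_{\Ls}(\Ls x)$ throughout it (the rest
  of Assumption~3.3 there).
\item On an open block with good bottom, every pattern in $G_\eta$ appears
  at the top with uniformly positive probability (Assumption~3.7).
\item On such a block, a walk started within distance $\Ls/2$ of the
  centre moves further than $\Ls/4$ with quenched probability at most a
  small $\varepsilon$ (Assumption~3.9).
\item The jump rule is symmetric under reflection (Assumption~3.11).
\end{enumerate}
Theorem~\ref{thm:main} uses none of them. The condition $r=1$ is the
counterpart of the irreducibility of the regeneration chain, on which the
argument of \cite{BCD} relies. It does not follow from (a)--(d).
\end{remark}

\section{Proofs of the limit theorems}\label{sec:proofs}

Constants $c,C$ may depend on the model and the scales. Besides basic
ergodic theory we use two textbook results.

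\smallskip\noindent
\emph{Analytic Fredholm theorem} (\cite{Ste}, \cite[Theorem~C.8]{DZ}). Let
$\mathcal R(s)$ be a holomorphic family of compact operators on a complex
Banach space, defined for $s$ in a disc, with $I-\mathcal R(s)$ invertible
at one point. Then $(I-\mathcal R(s))^{-1}$ is meromorphic in the disc,
and the coefficients of its principal parts have finite rank.

\smallskip\noindent
\emph{Martingale CLT} (\cite[Theorem~7.1.4]{EK}). Let
$(Y_{n,k})_{k\le n}$ be an array of $\R^d$-valued martingale differences.
Suppose that $\E\max_k\norm{Y_{n,k}}\to0$ and that
$\sum_{k\le nt}Y_{n,k}Y_{n,k}^\top\to t\Sigma$ in probability for each
$t\in[0,1]$. Then the partial sum process converges in law to a Brownian
motion with covariance matrix $\Sigma$.

\subsection{Some results about the environment}\label{sec:env}

A \emph{$K$-path} is a sequence of blocks $(x_0,k),(x_1,k+1),\dots$ with
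$\norm{x_{j+1}-x_j}\le K$. An \emph{open path} is such a sequence of open
blocks with $x_{j+1}-x_j\in\{0,e_1\}$. A block is \emph{wet} if an
infinite open path starts there, and \emph{dry} otherwise.

\begin{lemma}\label{lem:dry}
Let $K\in\N$ and $\delta\in(0,1]$, and let $\eU$ be small in terms of $d$,
$K$ and $\delta$. Then for every $n$, the probability that some $K$-path
of $n$ blocks with a given first block contains at least $\delta n$ dry
blocks is at most $e^{-n}$.
\end{lemma}

\begin{proof}
Put $q=3\eU^{1/36}$ and assume $q\le1/2$. For a block $(x,k)$, let $H$ be
the least $j\ge1$ such that no open path of $j$ blocks starts there. The
block is dry if and only if $H<\infty$, and $\{H=j\}$ depends only on the
layers $k,\dots,k+j-1$. We claim that $\Pr(H=j)\le q^j$.

Identify $(x+ae_1,k+a+b)$ with $(a,b)\in\Z_+^2$. Let $\mathcal C$ be the
set of endpoints of those up-right paths from the origin whose sites,
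except possibly the last, are open. On $\{H=j\}$ this set is finite and
connected, and it contains a site with $a+b=j-1$. Its outer boundary is
then a dual circuit of some length $m\ge2j$ through the dual edge to the
left of the origin. There are at most $3^m$ such circuits.

Half of the edges of the circuit lie directly above or to the right of a
site of $\mathcal C$. Such a site is closed, since otherwise its upper and
right neighbours would belong to $\mathcal C$. So the circuit determines
at least $m/4$ closed sites. At least $m/36$ of them have the same $a$
modulo $9$, and their blocks are disjoint. Hence
$\Pr(H=j)\le\sum_{m\ge2j}q^m\le q^j$.

Next, any $n$ blocks in distinct layers are all dry with probability at
most $(2q)^n$. Indeed, if the uppermost one lies in layer $k$ and has
$H=j$, then at least $n-j$ of the others lie in layers $k+j$ or deeper,
and their dryness is independent of $\{H=j\}$. By induction on $n$ the
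probability is at most $\sum_{j\ge1}q^j(2q)^{n-j}=(2q)^n$.

A union bound over paths and subsets now gives
$(2K+1)^{dn}2^n(2q)^{\delta n}$, which is at most $e^{-n}$ for small $q$.
\end{proof}

\begin{lemma}[Loss of memory]\label{lem:forget}
If $\eU$ is small in terms of $d$ and $K=\lceil R_\eta\Lt/\Ls\rceil$, then
$\eta=\lim_m\eta^{(m)}$ exists sitewise almost surely and solves
\eqref{eq:dyn}. As a function of $U$, it commutes with shifts by $\Ls\Z^d$
and by whole layers. Moreover,
\begin{equation}\label{eq:forget}
  \Pr\bigl(\eta_{-k\Lt}(z)\ne\eta^{(m)}_{-k\Lt}(z)\bigr)\le e^{-(m-k)},
  \qquad 0\le k\le m,\ z\in\Z^d.
\end{equation}
If $(x,k)$ is wet, then $\eta$ is good at $x$ at depth $k$.
\end{lemma}

\begin{proof}
Take two solutions, each started at some depth at least $m$ from a
configuration that is good everywhere. Suppose that $(x,j)$ is wet and
$j\le m$. Applying Assumption~\ref{ass:block}(ii) upwards along the open
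path shows that both solutions are good at $x$ at depth $j$. They
therefore agree in the cell $x$ at depth $j-1$.

So if they differ in the cell $x$ at depth $j-1$, then $(x,j)$ is dry. By
\eqref{eq:dyn} they then also differ at depth $j$, in a cell within
distance $K$ of $x$. Iterating, a difference at site $z$ and depth $k$
yields a $K$-path of $m-k$ dry blocks starting at $(\tilde z,k+1)$. The
existence of such a path does not depend on the two solutions, and by
Lemma~\ref{lem:dry} it has probability at most $e^{-(m-k)}$.

Hence $\eta^{(m)}$ is eventually constant at each site and depth, and by
\eqref{eq:dyn} also at the times in between. The limit satisfies
\eqref{eq:forget}. It is unchanged if $\eref$ is replaced by one of its
shifts by $\Ls\Z^d$, so it commutes with the stated shifts.
\end{proof}

It follows that, with $D=X_{\Lt}-X_0$, we have almost surely
\[
  T^n\omega=\omega_{X_{n\Lt},n},\qquad
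  X_{n\Lt}-X_0=\sum_{k<n}D\circ T^k .
\]

\subsection{A renewal equation for the transfer operator}

The transfer operator $\LL$ on $L^1=L^1(\Pr)$ is defined by
$\E[\psi\,\LL f]=\E[(\psi\circ T)f]$ for bounded $\psi$. Write
$\omega=(\omega_{\le n},\xi')$, where
$\omega_{\le n}=(X_0,\xi_1,\dots,\xi_n)$. Split $\E[(\psi\circ T^n)f]$
according to the value $y+w$ of $X_{n\Lt}$, with $y\in\Lambda$ and
$w\in\Ls\Z^d$, and substitute $\theta^{-w}\xi'$ for $\xi'$. This shows
that $\LL$ exists and that
\begin{equation}\label{eq:transfer}
  \LL^nf(y,\xi')=\abs{\Lambda}\sum_{w\in\Ls\Z^d}\int
  \bigl(f\,\one_{\{X_{n\Lt}=y+w\}}\bigr)(\omega_{\le n},\theta^{-w}\xi')\,
  \Pr(d\omega_{\le n}).
\end{equation}
The operator $\LL$ is positive and preserves integrals, so it is a
contraction on $L^1$.

For $n\ge1$ let $E_n$ be the conditional expectation given
$\FF_n=\sigma(\omega_{\le n})$, and put $E_0=0$. For $0<b<1$ let $V_b$ be
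the Banach space of complex $f\in L^1$ with
\[
  \norm{f}_b=\sum_{m\ge0}e^{bm}\norm{f-E_mf}_1<\infty .
\]
It contains every $L^1(\FF_n)$ and is therefore dense in $L^1$.

\begin{lemma}[Smoothing]\label{lem:smooth}
For $n\ge1$ and $f\in L^1(\FF_n)$, $\LL^nf$ is a function of
$W_n=(X_0,\eta_0|_{B_{cn}})$ and is bounded by $Cn^d\norm{f}_1$. The
operator $\LL^nE_n\colon L^1\to V_b$ is compact, with norm at most
$C_bn^{2d}$.
\end{lemma}

\begin{proof}
Only $w$ with $\norm{w}\le nR_X\Lt+\Ls$ contribute to \eqref{eq:transfer},
which gives the bound. By \eqref{eq:dyn} and \eqref{eq:walk}, $X_{n\Lt}$
is determined by $\omega_{\le n}$ and by the environment at depth $n$ in a
ball of radius $O(n)$. In \eqref{eq:transfer} this environment is
$\theta^{-w}\eta_0(\xi')$, and $f$ does not depend on $\xi'$. So $\LL^nf$
is a function of $W_n$.

Let $g$ be a function of $W_n$ bounded by $A$. Replacing $\eta_0$ by
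$\eta_0^{(m)}$ turns $g$ into an $\FF_m$-measurable function. By
\eqref{eq:forget} this changes it only on an event of probability at most
$Cn^de^{-m}$. Hence
\begin{equation}\label{eq:local}
  \norm{g-E_mg}_1\le CAn^de^{-m},\qquad m\ge0,
\end{equation}
which gives the norm bound.

Since $W_n$ takes only countably many values, a uniformly bounded sequence
of functions of $W_n$ has a pointwise convergent subsequence. This
subsequence converges in $L^1$. By \eqref{eq:local} and dominated
convergence it also converges in $V_b$.
\end{proof}

To avoid any discussion of periodicity we use the lazy operator
$\Lb=(I+\LL)/2$.

\begin{proposition}\label{prop:conv}
There is an operator $\Pi$ of finite rank such that $\Lb^nf\to\Pi f$ in
$L^1$ for every $f\in L^1$. The convergence is exponentially fast if
$f\in V_b$ for some $b\in(0,1)$.
\end{proposition}

\begin{proof}
For $\abs{s}<e^b$ define
\[
  \mathcal S(s)=\sum_{n\ge0}s^n\LL^n(I-E_n)\colon V_b\to L^1,\qquad
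  \mathcal R(s)=\sum_{n\ge1}s^n\LL^n(E_n-E_{n-1})\colon V_b\to V_b .
\]
We have $\norm{(I-E_n)f}_1\le e^{-bn}\norm{f}_b$ and
$E_n-E_{n-1}=E_n(I-E_{n-1})$. So by Lemma~\ref{lem:smooth} both series
converge in norm, and $\mathcal R(s)$ is compact. Telescoping gives
\begin{equation}\label{eq:renewal}
  (I-s\LL)\,\mathcal S(s)=I-\mathcal R(s).
\end{equation}

Consider the resolvent $\mathcal G(s)=(I-s\LL)^{-1}$, $\abs{s}<1$, as an
operator from $V_b$ to $L^1$. Since $\mathcal R(0)=0$, the analytic
Fredholm theorem applies. By \eqref{eq:renewal},
$\mathcal G(s)=\mathcal S(s)(I-\mathcal R(s))^{-1}$ extends
meromorphically to $\abs{s}<e^b$, with principal parts of finite rank. As
$\norm{\mathcal G(s)}\le(1-s)^{-1}$ for $0<s<1$, the pole at $1$ is at
most simple. Thus $\mathcal G(s)-\Pi/(1-s)$ is holomorphic near $1$ for
some $\Pi$ of finite rank.

For small $t$ we have
\[
  \sum_{n\ge0}t^n(\Lb^n-\Pi)
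  =\frac2{2-t}\,\mathcal G\Bigl(\frac t{2-t}\Bigr)-\frac{\Pi}{1-t}.
\]
The right-hand side is holomorphic for $\operatorname{Re}t<1$, where
$\abs{t}<\abs{2-t}$. It is also holomorphic near $t=1$, where the poles
cancel. It is therefore holomorphic in a disc of radius greater than $1$,
and Cauchy's estimates give exponential convergence on $V_b$.

Finally, $V_b$ is dense and $\Lb$ is a contraction. So $\Lb^nf$ converges
for all $f\in L^1$, and the limits lie in the finite-dimensional space
$\Pi V_b$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\textit{Step 1: the classes.} Since $\Lb\Pi=\Pi$, we have $\LL\Pi=\Pi$.
Hence $\Pi$ maps probability densities to densities of $T$-invariant
probability measures. For invariant $A$ we have
$\LL(\one_Af)=\one_A\LL f$, so $\Pi$ maps densities carried by $A$ to
densities carried by $A$. The number of disjoint invariant events of
positive probability is therefore at most the rank of $\Pi$. A partition
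of $\Omega$ into the largest possible number of such events consists of
classes $\Omega_1,\dots,\Omega_r$.

Every invariant probability measure that is absolutely continuous and
carried by $\Omega_i$ is ergodic, by the definition of a class. Two
distinct ergodic measures are separated by an invariant event, so there is
exactly one such measure, $\mu_i=h_i\Pr$. Consequently
\begin{equation}\label{eq:hi}
  \Pi f=h_i\quad\text{for every probability density $f$ carried by }\Omega_i.
\end{equation}
Put $h=\Pi1$ and $\mu=h\Pr=\sum_i\Pr(\Omega_i)\mu_i$.

\medskip\noindent
\textit{Step 2: martingale approximation.} We first check that the
coordinates of $Dh$ lie in some $V_b$. By Lemma~\ref{lem:smooth}, $\Lb^n1$
is a function of $W_n$ bounded by $Cn^d$. The bounded variable $D$ is
determined by $\omega_{\le1}$ and by $\eta_{-\Lt}$ in a fixed ball. By
\eqref{eq:forget}, replacing $\eta$ by $\eta^{(n)}$ turns $D\,\Lb^n1$ into
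an $\FF_n$-measurable function, at an $L^1$-cost of at most
$Cn^{2d}e^{-n}$. Since $\Lb^n1\to h$ exponentially fast,
$\norm{Dh-E_n(Dh)}_1$ decays exponentially, as required.

In $L^2(\mu)$, the adjoint of the isometry $f\mapsto f\circ T$ is
$T^*f=\LL(fh)/h$. It is also a contraction on $L^\infty(\mu)$. The
functions
\[
  D_n=\bigl(\tfrac12(I+T^*)\bigr)^nD=\Lb^n(Dh)/h
\]
are thus uniformly bounded. By Proposition~\ref{prop:conv} they converge
to some $v$ exponentially fast in $L^1(\mu)$, and hence also in
$L^2(\mu)$. From $T^*v=v$ we get $\int\abs{v\circ T-v}^2d\mu=0$. So $v$ is
$\mu_i$-a.s.\ equal to a constant, which we call $\Lt v_i$.

Define, in $L^2(\mu)$,
\[
  u=\tfrac12\sum_{n\ge0}(D_n-v),\qquad g=T^*u,\qquad M=u-g\circ T .
\]
Then $u-g=\sum_n(D_n-D_{n+1})=D-v$, and therefore $\mu_i$-a.s.
\begin{equation}\label{eq:gordin}
  X_{n\Lt}-X_0-n\Lt v_i=\sum_{k<n}M\circ T^k+g\circ T^n-g .
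\end{equation}
Moreover $T^*M=0$, which says that $M$ has conditional mean zero given
$T$. This holds under $\mu$ and, since $\Omega_i$ is invariant, under each
$\mu_i$.

\medskip\noindent
\textit{Step 3: the LLN.} By \eqref{eq:gordin}, $\int D\,d\mu_i=\Lt v_i$.
The event $\{n^{-1}\sum_{k<n}D\circ T^k\to\Lt v_i\}$ is invariant, and it
has $\mu_i$-probability one by Birkhoff's theorem. So it contains
$\Pr$-almost all of the class $\Omega_i$. The jumps are bounded, and (i)
follows.

\medskip\noindent
\textit{Step 4: the CLT.} Under $\mu_i$ the variables
$Y_{n,k}=n^{-1/2}M\circ T^{n-k}$, $1\le k\le n$, are martingale
differences for the filtration $\sigma(T^{n-k})$. By Birkhoff's theorem
their quadratic variation converges, with limit $t\Lt\Sigma_i$, where
\[
  \Sigma_i=\Lt^{-1}\int MM^\top d\mu_i .
\]
For every $F\in L^2(\mu_i)$, stationarity gives
$n^{-1/2}\max_{k\le n}\abs{F\circ T^k}\to0$ in $L^2(\mu_i)$. With $F=M$
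this is the other hypothesis of the martingale CLT. With $F=g$ it shows
that the last two terms in \eqref{eq:gordin} are negligible. Brownian
motion is invariant under reversing the order of its increments, and the
jumps are bounded, so (ii) holds for $\mathbb Q=\mu_i$.

Now let $\mathbb Q=f\,\Pr$ be carried by $\Omega_i$, and let $\Phi$ be a
bounded Lipschitz function on path space. Replacing $\omega$ by
$T^k\omega$ changes $Z^{(n)}$ by at most $Ck/\sqrt n$ in the uniform norm.
Hence, for fixed $N$,
\[
  \E\bigl[\Phi(Z^{(n)})f\bigr]-\E\bigl[\Phi(Z^{(n)})\,\Lb^Nf\bigr]\to0
  \qquad(n\to\infty).
\]
By \eqref{eq:hi}, $\Lb^Nf\to h_i$ in $L^1$ as $N\to\infty$. So the limit
under $\mathbb Q$ is the same as under $\mu_i$.\qed

\subsection{Proof of Theorem~\ref{thm:one}}

Under Assumption~\ref{ass:sym}, $X$ and $-X$ have the same law under
$\Pr_0$. This gives (i). We prove (ii) in three steps.

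\medskip\noindent
\textit{Step 1: steering.} We show that almost surely, for all
$z,w\in\Z^d$,
\begin{equation}\label{eq:steer}
  \{n:(w,n)\text{ is reachable from }(z,0)\}
  \quad\text{has lower density at least }3/4 .
\end{equation}
Put $z_0=z$. If the block $(\tilde z_{n-1},n)$ is wet, obtain $z_n$ by
moving each coordinate of $z_{n-1}$ towards that of $w$, by $\ell$ or
until they agree. Then $(z_n,n)$ is reachable from $(z_{n-1},n-1)$, by
Lemma~\ref{lem:forget} and Assumption~\ref{ass:irr}. If the block is dry,
choose any reachable $(z_n,n)$.

The blocks used form a $K$-path with $K=1+\lceil R_X\Lt/\ell\rceil$. Take
$\delta=1/(4K)$. By Lemma~\ref{lem:dry} and the Borel--Cantelli lemma, for
all large $N$ fewer than $\delta N$ of the first $N$ blocks are dry. A dry
step increases the distance to $w$ by at most $R_X\Lt$. A wet step either
ends at $w$ or decreases the distance by $\ell$. So the number of $n\le N$
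with $z_n\ne w$ is at most
\[
  \delta N+(\norm{z-w}+\delta NR_X\Lt)/\ell\le N/4+\norm{z-w}/\ell ,
\]
which proves \eqref{eq:steer}.

\medskip\noindent
\textit{Step 2: there is one class.} If $f$ involves the variables
$\widehat U$ only through the first $n$ layers, then by
\eqref{eq:transfer} $\LL^nf$ does not involve them at all. For
$f\in L^1(\FF_n)$ the same is then true of
$\Pi f=\lim_k\Lb^k\LL^nf$. By density it is true of the whole range of
$\Pi$. In particular the disjoint events $A_i=\{h_i>0\}$ do not depend on
$\widehat U$.

Say that $(z,k)$ has \emph{type} $i$ if $\omega_{z,k}\in A_i$. Since
$\mu_i$ is invariant, $T\omega\in A_i$ for almost all $\omega\in A_i$.
Thus, almost surely, every point reachable from a point of type $i$ has
type $i$. Every type occurs at depth $0$, because $U$ is ergodic under
shifts by $\Ls\Z^d$. By \eqref{eq:steer}, some point $(0,n)$ is reachable
from any two given points at depth $0$. Hence $r=1$.

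\medskip\noindent
\textit{Step 3: non-degeneracy.} Suppose that $a^\top\Sigma_1a=0$ for some
$a\ne0$, so that $a\cdot M=0$ $\mu$-a.s. Put $g_a=a\cdot g$ on $A_1$ and
$g_a=0$ elsewhere. The function $g$ is a limit of linear combinations of
$v=\Lt v_1$ and $\LL^k(Dh)/h$, $k\ge1$. So, as in Step~2, $g_a$ does not
depend on $\widehat U$. By \eqref{eq:gordin}, almost surely on $A_1$,
\[
  a\cdot(z-X_0-n\Lt v_1)=g_a(\omega_{z,n})-g_a(\omega)
  \quad\text{for all $(z,n)$ reachable from }(X_0,0).
\]
Let $w\in\Ls\Z^d$. By \eqref{eq:steer}, on $A_1$ the identity
$g_a(\omega_{w,n})-g_a(\omega_{0,n})=a\cdot w$ holds for a set of $n$ of
lower density at least $1/2$. Both $\omega_{w,n}$ and $\omega_{0,n}$ have
law $\Pr_0$. Averaging over $n$ and using Fatou's lemma gives
\[
  \Pr(A_1)/2\le2\,\Pr_0\bigl(\abs{g_a}\ge\abs{a\cdot w}/2\bigr).
\]
This is impossible when $\abs{a\cdot w}$ is large.\qed

\section{Examples and counterexamples}\label{sec:examples}

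\subsection{Ancestral lineages of logistic branching random walks}

In the model of \cite{BD}, given $\eta_n$, the $\eta_{n+1}(x)$ are
independent Poisson variables with means $\sum_yp_{yx}f(y;\eta_n)$, where
$f(y;\zeta)=\zeta(y)(m-\sum_z\lambda_{yz}\zeta(z))^+$. The kernels $p$ and
$\lambda$ are symmetric, translation invariant and of finite range, and
$p$ is irreducible and aperiodic. A lineage jumps from $x$ to $y$ with
probability proportional to $p_{yx}f(y;\eta_{-j-1})$.

For this application only, we quote the block estimates of
\cite[Proposition~4.7]{BCD}. In the parameter range of
\cite[Assumption~4.2]{BCD}, Assumptions~\ref{ass:local}
and~\ref{ass:block} hold with $\eU\to0$ as
$\gamma=\sum_z\lambda_{0z}\to0$, and with $\Ls$ and $\Lt$ both of order
$\log(1/\gamma)$. Step~5 of the proof there shows that, on an open block
$(x,k)$ with good bottom, the lineage can make every jump inside
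$B_{2\Ls}(\Ls x)$ that $p$ allows.

Choose $n_0$ such that $p^n_{0e}>0$ for all $e\in B_1$ and $n\ge n_0$.
Joining pieces of between $n_0$ and $2n_0$ steps shows that, for small
$\gamma$, Assumption~\ref{ass:irr} holds with
$\ell=\lfloor\min(\Ls/2,\Lt/n_0)\rfloor$. The ratios $R_\eta\Lt/\Ls$ and
$R_X\Lt/\ell$ stay bounded as $\gamma\to0$. Assumption~\ref{ass:sym} holds
because the rules are symmetric and the non-trivial equilibrium is unique
\cite{BD}. So our theorems apply under $\Pr_0(\,\cdot\mid\eta_0(0)>0)$ and
give the conclusion of \cite[Theorem~4.3]{BCD}.

\subsection{Why the original statement needs a correction}\label{sec:counter}

The following examples have $d=1$. They satisfy
Assumptions~\ref{ass:local} and~\ref{ass:block} and conditions (a)--(d) of
Remark~\ref{rem:compare}, with $\eU$ and $\varepsilon$ arbitrarily small.

\paragraph{Trivial covariance and non-zero speed.}
Let the $U(x,n)$ be fair bits, and let $\eta_n(x)$ encode the pair
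$(U(x,n),U(x+1,n))$. Take $\Lt=1$ and $\Ls=4$, declare all blocks open,
and let $G_\eta$ consist of the patterns that can occur. With
$\varphi_X\equiv0$ the covariance vanishes.

Alternatively, let the walk step from $x$ to $x+e$, $e=\pm1$, if in
$\eta_{-j}$ the second bit at $x$ equals the first bit at $x+e$ and
differs from the first bit at $x-e$. Otherwise let it stay. This rule is
symmetric, but the walk has speed $1/2$.

\paragraph{A limit that is not normal.}
At each time, give every site a fair coin and a uniformly random ordering
of the colours $0,1,2$. A site is a \emph{centre} if its coin shows heads
and those of the six nearest sites show tails. A centre $x$ takes the
first colour of its ordering. Its neighbour $x\pm1$ takes the first colour
of its own ordering that differs from the new colour at $x$ and from the
value at $x\pm2$. All other sites keep their values. Centres are at least
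$4$ apart, so this symmetric rule preserves proper colourings.

Each new value depends on the noise within distance $4$ and on at most one
old value, which lies within distance $1$. Tracing this dependence
backwards gives a line that ends when it meets a centre. This happens with
probability $2^{-7}$ in each step. So there is a unique equilibrium, which
is symmetric, translation invariant and carried by proper colourings.

Take $\Ls=2\Lt$ large, and let $G_\eta$ be the set of proper colourings of
$B_{2\Ls}$. Call a block open if all lines starting at its top within
distance $3\Ls$ of the middle end inside the block.
Assumption~\ref{ass:block} and (a) then hold with
$\eU=(6\Ls+1)(1-2^{-7})^{\Lt}$. For (b), suppose that in the last two
steps the centres in the block are the sites of $4\Z$ and then those of
$4\Z+2$. Then the block is open, and suitable orderings produce any
prescribed proper colouring at the top.

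Call a site a \emph{peak} if its colour exceeds both neighbouring colours.
In a proper colouring, consecutive peaks are between $2$ and $4$ apart.
The walk moves as follows.
\begin{itemize}
\item From a peak of $\eta_{-j}$, it jumps to the nearest peak of
  $\eta_{-j-1}$ strictly to its left or strictly to its right. These are
  at distance at most $4$.
\item From any other site, it jumps to the nearest non-peak of
  $\eta_{-j-1}$ at distance at least $5$ to its left or to its right.
  These are at distance $5$ or $6$.
\end{itemize}
In both cases the two probabilities are chosen so that the jump has mean
zero. Given $\eta$, the walk is then a martingale with jumps of size at
most $6$. Doob's inequality gives (c) with $\varepsilon=144/\Lt$, and (d)
holds as well.\footnote{We read (d) as a symmetry of the jump law, since
otherwise no walk could move in a symmetric window. For pointwise symmetry
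of $\varphi_X$, run independent copies of the colouring on $2\Z$ and
$2\Z+1$, and let the walk move in the copy in which it starts. Then
$\eta_n(x-1)\ne\eta_n(x+1)$ always, so no window is symmetric and
$\varphi_X$ can be chosen odd.}

Let $A$ be the event that the origin is a peak of $\eta_0$, so that
$0<\Pr_0(A)<1$. On $A$ the walk stays on peaks for ever, and on $A^c$ it
never visits one. Hence $\E_0[X_n^2\mid A]\le16n$ and
$\E_0[X_n^2\mid A^c]\ge25n$. As $X$ is a martingale with bounded jumps,
its speed is zero and $X_n^2/n$ is uniformly integrable.

By Theorem~\ref{thm:main}, $X_n/\sqrt n$ therefore converges under $\Pr_0$
to a mixture of centred normal laws with at least two different variances.
The fourth moment of such a mixture exceeds three times the square of its
variance, so it is not normal. Note that the model and the ratio $\Lt/\Ls$
are fixed here, while $\eU$ and $\varepsilon$ tend to $0$ as
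$\Lt\to\infty$.

\section{Discussion of further environments}\label{sec:disc}

Assumption~\ref{ass:block} enters the proof of Theorem~\ref{thm:main} only
through Lemma~\ref{lem:forget}. Any bound $Ce^{-c(m-k)}$ in
\eqref{eq:forget} would do, since one can take $b<c$. For the discrete
time contact process, with $\eref\equiv1$ and $\Ls=\Lt=1$, such a bound
holds for every $p>p_c$; see \cite[Lemma~2.8]{BCD} and the references
there. So Theorem~\ref{thm:main} holds for every walk of the form
\eqref{eq:walk} on the time-reversed contact process, throughout the
supercritical phase.

\end{document}
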